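\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\Z}{\boldsymbol{Z}}

\title{A short proof of the reflection symmetry of commuting
differential operators with singularities along hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Taniguchi proved that a generic inverse square singularity of a
Schr\"{o}dinger operator along a hyperplane forces the constant
principal symbol of a commuting operator to be reflection invariant.
We deduce this theorem from one rescaling and one identity between
polynomials in a single variable.
We also give a short proof of his finiteness theorem for the resulting
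reflection group.
\end{abstract}


\section{Introduction}

The quantum Calogero-Moser-Sutherland systems are built from root
systems, and their potentials have double poles on the mirrors of the
Weyl group \cite{OP}.
Taniguchi \cite{T1} found a converse phenomenon: for generic coupling
constants, such poles impose a reflection symmetry on the principal
symbols of conserved operators, even when no group is given in advance.
The purpose of this paper is to give a simpler proof of this fact.

Let us fix the setting.
For $0 \not= \alpha \in \R^{n}$, write $H_{\alpha}$ for the hyperplane
orthogonal to $\alpha$ and $r_{\alpha}$ for the reflection in it.
Consider
\begin{equation}\label{eq:L}
L = -\Delta + R(x),
\qquad
R(x) = \sum_{\alpha \in \mathcal{H}}
\frac{C_{\alpha}}{\langle \alpha, x \rangle^{2}} + \widetilde{R}(x).
\end{equation}
Here $\mathcal{H}$ consists of finitely many non-zero vectors, no two
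of them parallel, the $C_{\alpha}$ are non-zero complex numbers, and
$\widetilde{R}$ is real analytic near the origin.
By a \textit{commutant} of $L$ we mean a differential operator
$P \not= 0$ with $[L, P] = 0$, whose coefficients are smooth on a
neighbourhood of the origin with the hyperplanes $H_{\alpha}$ removed.
Nothing is assumed about their behaviour at these hyperplanes.

\begin{theorem}[{\cite[Theorem~1.1]{T1}}]\label{thm:main}
Let $P$ be a commutant of $L$ whose principal symbol
$\widetilde{P}_{0}(\xi)$ does not depend on $x$.
Then $\widetilde{P}_{0} \circ r_{\alpha} = \widetilde{P}_{0}$ for every
$\alpha \in \mathcal{H}$ such that
\begin{equation}\label{eq:generic}
C_{\alpha} \notin \{ k(k+1) \langle \alpha, \alpha \rangle ;\ k \in \Z \}.
\end{equation}
\end{theorem}

The proof occupies Sections~\ref{sec:reduction} and \ref{sec:rank one},
and it uses only calculus.
Condition \eqref{eq:generic} cannot be dropped, since integer
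parameters allow non-invariant commutants \cite{CV} and integrable
deformations of root systems \cite{CFV}.
Berest and Chalykh \cite{BeC} take Theorem~\ref{thm:main} as the
starting point of their study of arrangements that carry both kinds of
parameters.

The proof in \cite{T1} has three parts.
The Leibniz expansion of $[L, P]$ and an induction bound the poles of
the coefficients of $P$, so that a most singular part can be extracted,
which commutes with $L_{1} = -\partial_{t}^{2} + c t^{-2}$.
Then the Burchnall-Chaundy description \cite{BC1} of commutants of odd
order is quoted.
Finally, its third-order recursion is solved by a second induction.

We keep Taniguchi's idea of passing to $L_{1}$, but we need none of
these three parts.
We dilate about a point of $H_{\alpha}$ and take the dominant part of
$P$, however singular it may be.
Applied to the power $t^{s}$, the limiting commutation relation reads
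\[
q(s) f(s-d) = q(s-2) f(s),
\qquad f(s) = s(s-1) - c,
\]
for a polynomial $q$ and an integer $d$.
Adding up the roots on each side shows that the dominant part retains
the principal symbol of $P$; this replaces the pole estimate.
Counting the roots modulo $2$ gives the symmetry.

The tools themselves are old.
A dilation is used in \cite[Section~2]{T2} for a reduction to rank two,
where it rests on the pole estimate of \cite{T1}.
The translation of commuting homogeneous operators into identities
between shifted polynomials goes back to Burchnall and Chaundy
\cite{BC2} and is standard in the theory of the Weyl algebra \cite{D, B}.
What we add is the observation that this one identity supplies both the
pole estimate and the symmetry in Theorem~\ref{thm:main}.

In Section~\ref{sec:arrangement}, which is not needed for
Theorem~\ref{thm:main}, we also shorten the proof of its consequence
\cite[Theorem~4.4]{T1} that the reflections $r_{\alpha}$ generate a
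finite group.
We do not revisit the explicit determination of the potentials of types
$A$, $B$ and $D$ in \cite[Sections~5--7]{T1}.


\section{Reduction to rank one}\label{sec:reduction}

Let $P$ and $\alpha$ be as in Theorem~\ref{thm:main}, and let $m$ be
the order of $P$.
Take orthonormal coordinates $(t, y) \in \R \times \R^{n-1}$ in which
$H_{\alpha} = \{t = 0\}$.
For a multi-index $p = (j, \gamma)$, put
$\partial^{p} = \partial_{t}^{j} \partial_{y}^{\gamma}$.
Near the origin, choose a set $\Omega = (-\delta, \delta) \times B$,
with $B$ an open ball, that meets no other hyperplane of the
arrangement.
There we have
\begin{equation}\label{eq:local}
L = L_{1} - \Delta_{y} + S(t, y),
\qquad
L_{1} = -\partial_{t}^{2} + \frac{c}{t^{2}},
\qquad
c = \frac{C_{\alpha}}{\langle \alpha, \alpha \rangle},
\end{equation}
with $S \in C^{\infty}(\Omega)$.
We work on $\Omega_{+} = (0, \delta) \times B$, and we consider the ring
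\[
\mathcal{A} = C^{\infty}(\Omega)[t^{-1}, \log t]
\]
of functions on $\Omega_{+}$.
It is closed under differentiation.
By Taylor's formula in $t$, each of its elements is a finite sum of
functions of the two types
\begin{equation}\label{eq:types}
b(y)\, t^{-i} (\log t)^{l},
\qquad
t\, g(t, y) (\log t)^{l},
\end{equation}
where $i, l \geq 0$, $b \in C^{\infty}(B)$ and $g \in C^{\infty}(\Omega)$.

The first lemma serves only to admit arbitrary smooth coefficients.
If the coefficients of $P$ are taken to have poles along $H_{\alpha}$,
as they are treated in \cite[Section~2]{T1}, it can be skipped and all
logarithms below can be deleted.

\begin{lemma}\label{lem:coefficients}
The coefficients of $P$ belong to $\mathcal{A}$.
\end{lemma}

\begin{proof}
Every element of $\mathcal{A}$ has a primitive in $t$ that lies in
$\mathcal{A}$.
This is elementary for the first type in \eqref{eq:types}.
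For $g (\log t)^{l}$ with $g \in C^{\infty}(\Omega)$, it follows by
induction on $l$ from
\[
g (\log t)^{l}
= \partial_{t} \bigl( t h (\log t)^{l} \bigr) - l h (\log t)^{l-1},
\qquad
h(t, y) = \int_{0}^{1} g(ut, y)\, du.
\]
Two smooth primitives differ by a smooth function of $y$.
So if $a \in C^{\infty}(\Omega_{+})$ and
$\partial_{t} a \in \mathcal{A}$, then $a \in \mathcal{A}$.

Write $P = \sum_{j=0}^{m} A_{j}(t, y, \partial_{y}) \partial_{t}^{j}$.
Up to terms of order at most $j$ in $\partial_{t}$, the commutator
$[L, A_{j} \partial_{t}^{j}]$ equals
$-2 (\partial A_{j} / \partial t) \partial_{t}^{j+1}$.
Since $[L, P] = 0$, it follows that $2\, \partial A_{j} / \partial t$
is the coefficient of $\partial_{t}^{j+1}$ in
$[L, \sum_{i > j} A_{i} \partial_{t}^{i}]$.
Hence $A_{m}, A_{m-1}, \dots, A_{0}$ in turn have coefficients in
$\mathcal{A}$.
\end{proof}

We call an ordinary differential operator \textit{homogeneous of weight
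$d \in \Z$} if it has the form
$\sum_{j} b_{j} t^{j-d} \partial_{t}^{j}$ with constants $b_{j}$.

\begin{lemma}\label{lem:reduction}
There are an integer $N \geq m$ and a non-zero operator
$Q = \sum_{\gamma} Q_{\gamma}(t, \partial_{t}) \partial_{y}^{\gamma}$
of order at most $m$ with the following properties.
\begin{enumerate}
\item[\textup{(1)}]
Each $Q_{\gamma}$ is homogeneous of weight $N - |\gamma|$ and commutes
with $L_{1}$.
\item[\textup{(2)}]
If $Q$ has order $m$, then its principal symbol is $\widetilde{P}_{0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:coefficients} and \eqref{eq:types}, $P$ is a finite
sum
\begin{equation}\label{eq:P}
P = \sum_{p, i, l} b_{p, i, l}(y)\, t^{-i} (\log t)^{l} \partial^{p}
+ \sum_{p, l} t\, g_{p, l}(t, y) (\log t)^{l} \partial^{p}
\qquad (|p| \leq m).
\end{equation}
The terms of order $m$ have constant coefficients, and we place them in
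the first sum with $i = l = 0$.
Let $(N, K)$ be the lexicographically largest pair $(i + |p|, l)$ for
which $b_{p, i, l} \not\equiv 0$, and call the terms of the first sum
that attain it \textit{dominant}.
The terms of order $m$ show that $N \geq m$.
After a translation in $y$, we may assume that $0 \in B$ and that
$b_{p, i, l}(0) \not= 0$ for some dominant term.

Let $L^{\epsilon}$ and $P^{\epsilon}$ be obtained from $L$ and $P$ by
the change of variables $(t, y) \mapsto (\epsilon t, \epsilon y)$,
$\partial \mapsto \epsilon^{-1} \partial$, and let
$\epsilon \downarrow 0$.
All limits below hold for the coefficients together with all their
derivatives, uniformly on compact subsets of $\{t > 0\}$.
By \eqref{eq:local}, we have
$\epsilon^{2} L^{\epsilon} \to L_{1} - \Delta_{y}$.
In $\epsilon^{N} (\log \epsilon)^{-K} P^{\epsilon}$, a term of the
first sum in \eqref{eq:P} becomes
\[
\epsilon^{N - i - |p|} (\log \epsilon)^{l - K}\,
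b_{p, i, l}(\epsilon y)\, t^{-i}
\Bigl( 1 + \frac{\log t}{\log \epsilon} \Bigr)^{l} \partial^{p}.
\]
This tends to $b_{p, i, l}(0)\, t^{-i} \partial^{p}$ if the term is
dominant, and to zero otherwise.
A term of the second sum acquires the factor
$\epsilon^{N + 1 - |p|} (\log \epsilon)^{l - K}$ and tends to zero.
Thus
\[
\epsilon^{N} (\log \epsilon)^{-K} P^{\epsilon}
\longrightarrow
Q := \sum_{|p| \leq m} b_{p, N - |p|, K}(0)\, t^{|p| - N} \partial^{p}
\not= 0,
\]
and $[L_{1} - \Delta_{y}, Q] = 0$.
The coefficients of $Q$ do not involve $y$, so this relation says that
$\sum_{\gamma} [L_{1}, Q_{\gamma}] \partial_{y}^{\gamma} = 0$, which
gives (1).
If $Q$ has order $m$, then some term of order $m$ is dominant.
In that case $(N, K) = (m, 0)$, so all terms of order $m$ are dominant
and pass unchanged into $Q$.
This gives (2).
\end{proof}


\section{The homogeneous rank-one case}\label{sec:rank one}

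Choose $\kappa \in \C$ with $c = \kappa (\kappa + 1)$.
By \eqref{eq:generic}, $\kappa$ is not an integer.
The conclusion of the next lemma is known (compare
\cite[Lemma~3.2]{T1}); we read it off from the action on powers of $t$.

\begin{lemma}\label{lem:rank one}
Let $D \not= 0$ be homogeneous of weight $d$, and suppose that
$[L_{1}, D] = 0$.
Then $D$ has order $d$, and $d$ is even.
\end{lemma}

\begin{proof}
Let $D = \sum_{j=0}^{r} b_{j} t^{j-d} \partial_{t}^{j}$ with
$b_{r} \not= 0$.
For $t > 0$ and $s \in \C$, we have
\begin{align*}
D t^{s} &= q(s)\, t^{s-d},
& q(s) &= \sum_{j=0}^{r} b_{j}\, s (s-1) \cdots (s-j+1),
\\
L_{1} t^{s} &= -f(s)\, t^{s-2},
& f(s) &= (s + \kappa)(s - \kappa - 1).
\end{align*}
Therefore $L_{1} D t^{s} = D L_{1} t^{s}$ is the polynomial identity
\begin{equation}\label{eq:key}
q(s) f(s-d) = q(s-2) f(s).
\end{equation}

First we add up the roots, with multiplicity.
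Compared with $q(s) f(s)$, the left side of \eqref{eq:key} has two
roots increased by $d$, and the right side has $r$ roots increased by
$2$.
Hence $r = d$.

Next we count the roots in the class $-\kappa + 2\Z$.
The polynomials $q(s)$ and $q(s-2)$ have equally many, and $f(s)$ has
at least one.
So one of the roots $d - \kappa$ and $d + \kappa + 1$ of $f(s-d)$ lies
in this class; that is, $d \in 2\Z$ or $d + 1 + 2\kappa \in 2\Z$.
If $d$ were odd, this would force $\kappa \in \Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $N$ and $Q$ from Lemma~\ref{lem:reduction}.
By Lemma~\ref{lem:rank one}, each non-zero $Q_{\gamma}$ has order
$N - |\gamma|$, and this order is even.
Thus $Q$ has order $N$, and its terms of highest order contain only
even powers of $\partial_{t}$.
Since $\operatorname{ord} Q \leq m \leq N$, the order of $Q$ is $m$, so
its principal symbol is $\widetilde{P}_{0}$.
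As $r_{\alpha}$ is the map $(t, y) \mapsto (-t, y)$, we conclude that
$\widetilde{P}_{0} \circ r_{\alpha} = \widetilde{P}_{0}$.
\end{proof}


\section{The reflection group in the generic case}\label{sec:arrangement}

Let $W \subset O(n)$ be the group generated by the $r_{\alpha}$,
$\alpha \in \mathcal{H}$.
Following \cite{T1}, we exclude arrangements that come from lower
dimensions.

\begin{definition}
The set $\mathcal{H}$ is \textit{irreducible} if it spans $\R^{n}$ and
is not the union of two non-empty, mutually orthogonal subsets.
\end{definition}

In \cite{T1}, the following theorem is obtained by constructing a chain
of subgroups $O(2) \subset \dots \subset O(n)$ in the closure of an
infinite $W$.
We borrow from that proof the device of conjugating an infinitesimal
rotation by a reflection, but we use it only once and then argue with
the symbol itself.

\begin{theorem}[{\cite[Theorem~4.4]{T1}}]\label{thm:finite}
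Let $\mathcal{H}$ be irreducible, and let \eqref{eq:generic} hold for
all $\alpha \in \mathcal{H}$.
If $L$ has a commutant whose principal symbol $\sigma(\xi)$ is
independent of $x$ and is not a polynomial in
$\langle \xi, \xi \rangle$, then $W$ is finite.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, $W$ lies in
$G = \{ g \in O(n) ;\ \sigma \circ g = \sigma \}$.
Being closed in $O(n)$, $G$ is a compact Lie group.
Suppose that $W$ is infinite.
Then the Lie algebra of $G$ contains a skew-symmetric matrix
$X \not= 0$.
Since $\mathcal{H}$ spans $\R^{n}$, we have $v := X \alpha \not= 0$ for
some $\alpha \in \mathcal{H}$, and $v$ is orthogonal to $\alpha$.
The Lie algebra also contains
\[
X - r_{\alpha} X r_{\alpha} :\
\xi \longmapsto
\frac{2}{\langle \alpha, \alpha \rangle}
\bigl( \langle \alpha, \xi \rangle v - \langle v, \xi \rangle \alpha \bigr).
\]
Hence $\langle \alpha, \xi \rangle \partial_{v} \sigma
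= \langle v, \xi \rangle \partial_{\alpha} \sigma$, where
$\partial_{u}$ denotes the derivative in $\xi$ along $u$.
Let $h$ be the rational function
$\partial_{\alpha} \sigma / \langle \alpha, \xi \rangle$.
Then the subspace
\[
U = \{ u \in \R^{n} ;\ \partial_{u} \sigma = h \langle u, \xi \rangle \}
\]
contains $\alpha$ and $v$, so $\dim U \geq 2$.

Let $\beta \in \mathcal{H}$, and choose a non-zero $u \in U$ orthogonal
to $\beta$.
The formula $h = \partial_{u} \sigma / \langle u, \xi \rangle$ shows
that $h$, like $\sigma$, is $r_{\beta}$-invariant.
Therefore $r_{\beta} U = U$, so $\beta$ either lies in $U$ or is
orthogonal to $U$.
Since $\alpha \in U$, irreducibility gives $U = \R^{n}$.
This means that the gradient of $\sigma$ is radial, so $\sigma$ is
constant on the unit sphere.
A homogeneous polynomial with this property is a constant multiple of a
power of $\langle \xi, \xi \rangle$, contrary to the hypothesis.
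\end{proof}


\end{document}
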